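# Mixed-symmetry currents and three-σ exchange in the Gross–Neveu model at $1/n^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the anomalous dimensions of the mixed-symmetry higher-spin currents of the critical Gross–Neveu model at order $1/n^2$, for every hook diagram and in both flavor channels. One singlet tower receives a contribution from the exchange of three auxiliary fields. In the three-dimensional model with two-component fermions this contribution also enters the totally symmetric singlet currents. It is missing from the known result, which was obtained by continuation in $d$. We find it in closed form and show that it lowers the scaling dimension, and the dual $AdS_4$ mass, for every even spin $s\ge4$.

## 1 Introduction

The Gross–Neveu (GN) model [1] has a conformal fixed point in $2<d<4$ that can be studied in the $1/n$ expansion, where $n$ counts the fermion components. The fermion dimension is known through order $1/n^3$ [2]. At $n=\infty$ the model has infinitely many conserved currents,

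$$
\bar q\,\gamma_{[\mu_1}\gamma_{\nu_1}\cdots\gamma_{\nu_k]}\,\partial_{\mu_2}\cdots\partial_{\mu_s}q+\ldots,\tag{1.1}
$$

which transform in the hook representations $[s,1^k]$ of the rotation group [3,4].

For the totally symmetric currents, $k=0$, the anomalous dimensions were found at order $1/n$ by Muta and Popović [5] and at order $1/n^2$ by Manashov and Skvortsov [6]. The latter is still the highest known order in $1/n$. It has been compared with the $\epsilon$-expansions [4], which now reach three loops [7], and its bosonic analogue was obtained in [8]. We are not aware of $1/n^2$ results for the towers with $k\ge1$.

In this work we calculate the anomalous dimensions for all $s$ and $k$ at order $1/n^2$. The results are Eqs. (3.9), (3.14) and (3.15).

The calculation also changes the answer for $k=0$ in three dimensions. In [6] traces of an odd number of $\gamma$-matrices are set to zero, which is not an identity for two-component spinors. Such traces are known to distinguish two GN fixed points in $d=3$ [9,10]. There the difference arises from fermion loops with five or more legs of the auxiliary field $\sigma$, and these do not affect anomalous dimensions at order $1/n^2$. A loop that contains a current, however, needs only three $\sigma$ legs. We show that for $N$ two-component fermions with $U(N)$ symmetry ($n=2N$) the singlet anomalous dimensions of [6] must be supplemented by

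$$
\delta\gamma(s)=-\frac{256}{\pi^4n^2}\;w(s)\sum_{m=1,3,\ldots,s-1}w(m),\qquad w(s)=\frac{s^2-1}{s(4s^2-1)},\qquad s\ \text{even}.\tag{1.2}
$$

This is the model conjectured to be dual to the type-B higher-spin theory in $AdS_4$ [11]. In units of the $AdS$ radius, an anomalous dimension $\gamma$ shifts the squared mass of the dual field by

$$
\delta m^2=\gamma\,(d-4+2s+\gamma).\tag{1.3}
$$

Hence (1.2) modifies the two-loop prediction for the bulk masses.

Section 2 fixes the Feynman rules and classifies the diagrams. Section 3 derives the anomalous dimensions and describes the checks. Two integrals are evaluated in Appendices A and B, and numerical values are listed in Appendix C.

## 2 GN model in $d$ dimensions

We write $d=2\mu$, $n=N\,\mathrm{tr}\,\mathbb 1$ and $\hat v=\gamma_\mu v^\mu$, and we use $\bar\alpha=1-\alpha$ for integration parameters. The critical action is $\int d^dx\,\bar q(\hat\partial+\sigma)q$. A vertex gives a factor $-1$ and a closed loop gives $-N\,\mathrm{tr}$. The propagators are

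$$
S(x)=\frac{\Gamma(\mu)}{2\pi^\mu}\frac{\hat x}{(x^2)^\mu},\qquad S(p)=-\frac{i\hat p}{p^2},\qquad D(x)=\frac{4g}{x^2},\qquad g=\frac{\mu\eta_1}{2n}.\tag{2.1}
$$

Here $\eta=\eta_1/n+\eta_2/n^2+\ldots$ is twice the anomalous dimension of the fermion [2]:

$$
\eta_1=\frac{2\,\Gamma(2\mu-1)}{\Gamma(\mu+1)\Gamma^2(\mu-1)\Gamma(2-\mu)},\qquad
\eta_2=\eta_1^2\,\frac{2\mu-1}{\mu-1}\Big[\Lambda+\frac1{2\mu(\mu-1)}\Big],\tag{2.2}
$$

with $\Lambda=\psi(2\mu-1)+\psi(-\mu)-\psi(\mu)-\psi(1)$.

We use the regularization of [12], in which

$$
D(p)=(4\pi)^\mu g\,\Gamma(\mu-1+\Delta)\,(p^2)^{1-\mu-\Delta}.\tag{2.3}
$$

Consider a one-particle irreducible diagram $G$ for the vertex of a fermion bilinear, normalized to the tree vertex. Let $n_G$ be its number of $\sigma$ lines. Let $r_G$ be the coefficient of $1/\Delta$ after minimal subtraction of subdivergences. Derkachov and Manashov [12] showed that

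$$
\gamma=\eta-2\sum_G n_G\,r_G+O(1/n^3).\tag{2.4}
$$

We also need the star–triangle relation [13]

$$
\int d^dx_2\,\frac{S(x_1-x_2)S(x_2-x_3)}{(x_2-y)^2}=\frac{\Gamma(\mu-1)}{4\pi^\mu}\,\frac{(\hat x_1-\hat y)(\hat y-\hat x_3)}{(x_1-y)^2(y-x_3)^2(x_{13}^2)^{\mu-1}}.\tag{2.5}
$$

**Classification of diagrams.** Shrink the open fermion line and every closed loop to a point. If the resulting graph of $\sigma$ lines has $h$ independent cycles, the diagram is of order $n^{-h}$, and the valences of the points obey $\sum_v(m_v-2)=2h-2$.

Graphs that can be disconnected by cutting one line do not contribute for an operator with spin at zero momentum. A closed loop without the operator has $m_v\ge4$. Indeed, two-leg loops are already summed in $D$, and three-leg loops vanish even in $d=3$, because $\mathrm{tr}\,\hat x_{12}\hat x_{23}\hat x_{31}=0$.

Suppose the operator sits in a closed loop and $h=2$. The valences of this loop and of the open line are then $(2,4)$, $(4,2)$, $(3,3)$, or $(2,2)$ with an extra four-leg loop. This leaves two cases:

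* the operator can be separated from the open line by cutting two $\sigma$ lines, and all loops have an even number of $\sigma$ legs;
* three $\sigma$ lines run directly from the operator loop to the open line.

We call the second case *three-σ exchange*. If the operator sits on the open line, the only closed loops at this order have four legs. Three-σ exchange is therefore the only place where a loop with an odd number of $\sigma$ legs occurs.

## 3 Higher-spin currents

Let $z$ be a null vector and let $e_1,\ldots,e_k$ be orthonormal vectors orthogonal to it. Up to total derivatives, the current (1.1) is represented by

$$
\mathcal O_{s,k}=\bar q\,t\,\Sigma\,(z\partial)^{s-1}q,\qquad \Sigma=\hat z\,\hat e_1\cdots\hat e_k .\tag{3.1}
$$

The flavor matrix $t$ is traceless for non-singlet currents and equals one for singlets. Operators with an additional $\sigma$, with four fermions, or with several $\sigma$'s only, have twist above $d-2$. They do not mix with (3.1), and the corresponding subgraphs converge.

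The matrix $\Sigma$ satisfies

$$
\hat z\Sigma=\Sigma\hat z=0,\qquad \gamma^\mu\Sigma\gamma_\mu=-2\kappa\,\Sigma,\qquad \kappa=(-1)^k(\mu-1-k).\tag{3.2}
$$

We also set

$$
j=s+\mu-1,\qquad J=j(j-1).
$$

**On-shell projection.** The counterterm is proportional to the tree vertex $(zp)^{s-1}\Sigma$. To extract it we may take $p^2=pe_i=0$ and place the diagram between spinors with $\bar u\hat p=\hat pu=0$. Let $\perp$ denote the directions orthogonal to $z$ and $p$. By (3.2), averaging over the directions of $l_\perp$ gives

$$
\bar u\,\hat l\,\Sigma\,\hat l\,u=\bar u\,\hat l_\perp\Sigma\,\hat l_\perp u\;\to\;-\frac{\kappa}{\mu-1}\,l_\perp^2\;\bar u\Sigma u .\tag{3.3}
$$

In the Schwinger representation a plane wave with $p^2=0$ only shifts the Gaussian variables along $p$. This gives

$$
\bar u\int d^dy\,\frac{e^{-ipy}\,S(y-y')}{(y-y'')^2}=\frac{\bar u\,(\hat y''-\hat y')}{2(y''-y')^2}\int_0^1dt\,t^{\mu-2}\,e^{-ip(ty'+\bar ty'')},\tag{3.4}
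$$

and its mirror image at the other end of the line.

The operator together with its two propagators is the Fourier transform of $(zl)^{s-1}S(l)\Sigma S(l)$. It equals $\hat\partial\Sigma\hat\partial\,(-iz\partial)^{s-1}\,\Gamma(\mu-2)(x^2)^{2-\mu}/(16\pi^\mu)$, that is,

$$
\Phi(x)=\phi(x)\Big[\kappa\Sigma+(j-1)\frac{\hat x\Sigma\hat x}{x^2}\Big],\qquad \phi(x)=\frac{\Gamma(j-1)}{4\pi^\mu}\frac{(2i\,zx)^{s-1}}{(x^2)^{j-1}} .\tag{3.5}
$$

For a diagram without subdivergences we put $\Delta=0$ and integrate over all other vertices at fixed $x$. If the term of degree $s-1$ in $p$ is $r\,(zp)^{s-1}\bar u\Sigma u\int dx^2/x^2$, then $n_Gr_G=r$, and the diagram adds $-2r$ to $\gamma$.

The angular average of $(zx)^m(px)^m$ is $m!\,\Gamma(\mu)(zp)^m(x^2)^m/[2^m\Gamma(\mu+m)]$. Inserting $(ex)^2$, with $e$ a transverse unit vector, multiplies it by $x^2/[2(\mu+m)]$. Define $W=(zx)(px)/(zp)+(ex)^2$. The logarithmic terms are then

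$$
\int\frac{d^dx}{x^2}\,\phi(x)\,e^{-i\xi px}\Big(1,\ \frac{x_\perp^2}{x^2},\ \frac{W}{x^2}\Big)\to\frac{(\xi\,zp)^{s-1}}{4(j-1)}\Big(1,\ \frac{\mu-1}{j},\ \frac{s+1}{2j}\Big)\int\frac{dx^2}{x^2}.\tag{3.6}
$$

Together with (3.3), this amounts to the rule $\hat x\Sigma\hat x/x^2\to-\kappa\Sigma/j$.

The leading diagram, $4g\int d^dx\,e^{-ipx}\Phi(x)/x^2$, has $r=g\kappa/J$. The non-singlet anomalous dimension therefore takes the form

$$
\gamma_A(s,k)=\eta+\frac{\gamma^{(1)}_{s,k}}{n}+\frac{\gamma^{(2)}_{s,k}}{n^2}+O(1/n^3),\qquad \gamma^{(1)}_{s,k}=-\eta_1\frac{\mu\kappa}{J}.\tag{3.7}
$$

### 3.1 Non-singlet currents at $1/n^2$

Define

$$
\begin{aligned}
F_s&=\frac{2\mu-1}{\mu-1}\big[\psi(j)-\psi(\mu)+\Lambda\big]-\frac1\mu-\frac1{j-1},\\
R_s&=\int_0^1\!dt\int_0^1\!dt'\,(tt')^{\mu-2}(t+t'-1)^{s-1}.
\end{aligned}\tag{3.8}
$$

For all $s$ and $k$ we find

$$
\boxed{\;\gamma^{(2)}_{s,k}=\eta_1\gamma^{(1)}_{s,k}F_s-\frac{\mu^2\eta_1^2}{2}\left[\frac1J+\frac{\kappa^2}{J^2}\Big(\frac{2j-1}{J}-1\Big)+\Big(1-\frac{\kappa^2}{J}\Big)R_s\right].}\tag{3.9}
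$$

At $k=0$, where $\kappa=\mu-1$, this is the non-singlet result of [6], rearranged with the recurrence for $\psi$. We use that case as input. Three classes of diagrams have to be considered.

**Self-energy and vertex insertions in the leading diagram.** Let $l$ be the momentum flowing through the operator. We regulate the infrared by a mass in the denominators, which does not change the counterterms.

A self-energy insertion multiplies a propagator by a scalar function. A vertex insertion depends only on $l$ and $p$. It has the form $A+B\,\hat l\hat p$, with $\hat p$ next to the spinor, so $B$ drops out. Each diagram is thus the integral of $\bar u\hat l\Sigma\hat lu$ times a function of $l^2$, $lp$ and $lz$ that does not depend on $k$. The counterterms for the subdivergences do not depend on $k$ either. By (3.3), the whole class equals $\kappa$ times a function of $s$ and $\mu$.

**The ladder.** Here we keep $p^2\neq0$ and introduce

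$$
V_\nu=\frac{(zp)^{s-1}}{(p^2)^{\nu}}\,\Sigma,\qquad \widetilde V_\nu=\frac{(zp)^{s-1}}{(p^2)^{\nu+1}}\,\hat p\Sigma\hat p,\qquad 
(\mathcal KV)(p)=\int\!\frac{d^dl}{(2\pi)^d}\,D(p-l)\,S(l)V(l)S(l).
$$

One Feynman parameter and (3.2) give, in terms of the Euler beta function,

$$
\begin{aligned}
\mathcal KV_\nu&=\frac{g}{\Gamma(2+\nu)}\Big[\kappa\,\Gamma(\nu+\Delta)B(j-1-\nu,2-\Delta)\,V_{\nu+\Delta}-\Gamma(1+\nu+\Delta)B(j-\nu,1-\Delta)\,\widetilde V_{\nu+\Delta}\Big],\\
\mathcal K\widetilde V_\nu&=-\frac{g\,\Gamma(\nu+\Delta)}{\Gamma(1+\nu)}\,B(j-1-\nu,1-\Delta)\,V_{\nu+\Delta}.
\end{aligned}
$$

The subtracted ladder is $\mathcal K^2V_0-\frac{g\kappa}{J\Delta}\mathcal KV_0$. Its pole part is

$$
\frac{g^2}{2}\left\{-\frac{\kappa^2}{J^2\Delta^2}+\frac1\Delta\Big[\frac1J+\frac{\kappa^2}{J^2}\big(\psi(j+1)-\psi(j-1)-1\big)\Big]\right\}V_0 .\tag{3.10}
$$

With $n_G=2$ in (2.4), this produces the first two terms in the square bracket of (3.9).

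**The crossed ladder.** This diagram has no subdivergences. Applying (3.4) to both outer vertices gives

$$
4g^2\int\frac{d^dx}{(x^2)^2}\;\bar u\,\hat x\,\Phi(x)\,\hat x\,u\int_0^1\! dt\,dt'\,(tt')^{\mu-2}e^{-i(t+t'-1)px}.\tag{3.11}
$$

By (3.6) we obtain $r=g^2(1-\kappa^2/J)R_s$, which produces the last term of (3.9).

Subtracting the two ladders from the known $k=0$ result leaves $\eta_1\gamma^{(1)}_{s,0}F_s$ for the first class. That class is proportional to $\kappa$, so (3.9) follows for all $k$.

**Checks.** In $d=3$ the $k=1$ current is dual to the $k=0$ current, and indeed $\kappa=1/2$ for both.

A less obvious check is $s=1$, $k=2$. This is an antisymmetric rank-three tensor, dual in $d=3$ to the non-singlet scalar $\bar q\,t\,q$. Here $\kappa=-3/2$, $J=3/4$ and $F_1=R_1=4$, and the square bracket in (3.9) vanishes. With $\eta_1=8/(3\pi^2)$ and $\eta_2=28\eta_1^2/3$, the scaling dimension is

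$$
2+\frac{32}{3\pi^2n}+\frac{4096}{27\pi^4n^2}.\tag{3.12}
$$

This agrees with the known exponent [14], as tabulated in [10].

### 3.2 Singlet currents at $1/n^2$

For singlets the operator can also sit in a closed loop. For $k=0$ and generic $d$, three-σ exchange vanishes because it involves an odd trace. The diagrams with a two-σ cut were computed in [6]. They contribute for even $s$, and we denote their sum by

$$
\Delta\gamma(s)=-\frac{\eta_1}{n}\,\frac{\mu\,\Gamma(2\mu-1)\,s!}{J\,\Gamma(s+2\mu-3)}+\frac{\Delta\gamma_s^{(2)}}{n^2}.\tag{3.13}
$$

For $k\geq1$, the amplitude connecting the operator to $m$ fields $\sigma$ depends on $m-1$ momenta. It must saturate the $k+1$ antisymmetric indices of $\Sigma$ with these momenta, since contraction with $z$ gives zero. It therefore vanishes unless $m\ge k+2$. So diagrams with a two-σ cut do not contribute, and three-σ exchange contributes only for $k=1$. Through order $1/n^2$ and for generic $d$,

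$$
\gamma_S(s,k)=\gamma_A(s,k)+\begin{cases}\Delta\gamma(s),&k=0,\ s\text{ even},\\ \delta\gamma(s),&k=1,\ s\text{ even},\\ 0,&\text{otherwise.}\end{cases}\tag{3.14}
$$

The new term is

$$
\boxed{\;\delta\gamma(s)=\frac{\mu^3\eta_1^3}{8n^2}\,\Gamma(\mu-1)\Gamma(3-\mu)\,\frac{(s+1)(s+2\mu-4)}{J}\;T_s\;}\tag{3.15}
$$

where

$$
T_s=\int_\triangle d\alpha\, d\beta\,(\alpha\beta)^{\mu-2}\,\xi^{s-1}\big[\ln\tau+2H(\tau)\big],\qquad H(\tau)=\int_0^1d\rho\,\rho^{\mu-3}\ln\frac{1-\tau\rho}{1-\rho}.\tag{3.16}
$$

Here $\xi=1-\alpha-\beta$, the region $\triangle$ is $\alpha,\beta,\xi>0$, and $\tau=\alpha\beta/(\bar\alpha\bar\beta)$. The variable $\tau$ is the conformal ratio familiar from light-ray evolution kernels [15]. We now derive (3.15).

**The six diagrams.** Let $x_1,x_2,x_3$ be the vertices on the loop and $y_1,y_2,y_3$ those on the open line. Put $x=x_1-x_3$ and $\Sigma=\hat z\hat e$. The integrand is

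$$
-N\,\mathrm{tr}\big[\Phi(-x)S(x_{12})S(x_{23})\big]\;\bar u\,S(y_{12})S(y_{23})\,u\;e^{-ipy_{13}}\sum_{\pi\in S_3}\prod_{i=1}^3D(x_i-y_{\pi(i)}).\tag{3.17}
$$

There are no subdivergences. Proper subgraphs containing the operator converge by the twist argument above. The other subgraphs with loops have four fermion legs and converge for $d>2$.

Introduce the antisymmetric forms

$$
[v,v']=(zv)(ev')-(zv')(ev),\qquad \{v,v'\}=\frac{(pv)(ev')-(pv')(ev)}{zp}.
$$

Decomposing vectors along $z$, $p$ and $\perp$ gives

$$
\bar u\,\hat v\hat v'u=\frac1{zp}\,\bar u\,\hat z\big[(pv)\hat v'_\perp-(pv')\hat v_\perp\big]u .
$$

Only the component along $\hat e$ survives the integrations, so we replace this expression by $\{v,v'\}\,\bar u\Sigma u$. Two properties will be used. First, $\{p,v\}=0$. Second, if a Gaussian vector $v$ has covariance $\delta^{\mu\nu}$, the mean of $[x,v]\{x,v\}$ is $W$.

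We integrate over $x_2$ with (2.5). Let $y$ be the vertex joined to $x_2$, and put $a=x_1-y$ and $b=y-x_3$. Then $\mathrm{tr}\,\Sigma\hat a\hat b=[x,a]\,\mathrm{tr}\,\mathbb 1$. The bivector part of $\hat a\hat b$ anticommutes with $\hat x$, so the two terms of (3.5) combine into the factor $\kappa-j+1=-(s+2\mu-4)$. The loop becomes

$$
(-1)^{s-1}\,n\,(s+2\mu-4)\,\frac{\Gamma(\mu-1)}{4\pi^\mu}\,\frac{\phi(x)}{(x^2)^{\mu-1}}\;\frac{[x,a]}{a^2b^2}.\tag{3.18}
$$

Reversing the direction of either fermion line multiplies a diagram by $(-1)^s$. A factor $(-1)^{s-1}$ comes from $\phi$ or from the plane wave, and a factor $-1$ comes from the antisymmetric form. The reversals split $S_3$ into the classes $\{123,321\}$ and $\{132,213,231,312\}$. The sum therefore vanishes for odd $s$, and for even $s$ it equals $2G_{123}+4G_{132}$.

Let $Y_\pi$ denote the integral over the $y_i$ of the product of three factors: $[x,a]/(a^2b^2)$, the open line, and the two remaining $\sigma$ lines $1/(x_i-y_{\pi(i)})^2$.

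**Parallel lines.** For $\pi=123$ we have $y=y_2$. Applying (3.4) to $y_1$ and $y_3$, and using $\{a,b\}=-\{x,a\}$, we get

$$
Y_{123}=-\frac14\int_0^1 dt\,dt'\,(tt')^{\mu-2}\int d^dy\;\frac{[x,a]\{x,a\}}{(a^2b^2)^2}\;e^{-ip(x-ta-t'b)} .
$$

We combine the denominators with a Feynman parameter $v$, so that the Gaussian is centered at $a=vx$. The shift along $p$ drops out because $\{x,p\}=0$. The $y$ integral equals

$$
\frac{\pi^\mu}2\,\Gamma(3-\mu)\,W\,(x^2)^{\mu-3}\int_0^1dv\,(v\bar v)^{\mu-2}e^{-i(1-tv-t'\bar v)px}.
$$

Now set $\alpha=tv$ and $\beta=t'\bar v$. The remaining integral is $\int_\alpha^{\bar\beta}dv/(v\bar v)=-\ln\tau$. Hence

$$
Y_{123}=\frac{\pi^\mu}8\,\Gamma(3-\mu)\,W\,(x^2)^{\mu-3}\int_\triangle d\alpha\,d\beta\,(\alpha\beta)^{\mu-2}\,e^{-i\xi px}\,\ln\tau .\tag{3.19}
$$

**One crossing.** For $\pi=132$ we have $y=y_3$, and the integral over $y_2$ is again a star. Using (2.5),

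$$
Y_{132}=\frac{\Gamma(\mu-1)}{4\pi^\mu}\int\frac{d^dy_1\,d^dy_3\;[x,x_1-y_3]\,\{y_1-x_3,x_3-y_3\}\;e^{-ipy_{13}}}{(x_1-y_1)^2\,(x_3-y_1)^2\,(x_1-y_3)^2\,\big((x_3-y_3)^2\big)^2\,(y_{13}^2)^{\mu-1}} .\tag{3.20}
$$

For even $s$ we need only the part odd in $p$. Appendix A shows that this part is given by (3.19) with $\ln\tau$ replaced by $H(\tau)$.

Finally we multiply $2Y_{123}+4Y_{132}$ by $(4g)^3$ and by the remaining factors in (3.18), and apply the last entry of (3.6). The result is

$$
r=-\frac{ng^3}{2}\,\Gamma(\mu-1)\Gamma(3-\mu)\,\frac{(s+1)(s+2\mu-4)}{J}\,T_s .
$$

Then $\delta\gamma=-2r$ is (3.15).

### 3.3 Conformal spin expansion

Write $\gamma=f(j+\gamma/2)$. The large-$j$ expansion of $f$ should consist of powers of $j-\frac12$, and possibly logarithms, multiplied by series in $1/J$ [16]. We did not impose this property, so it tests the results.

For the non-singlet currents, (3.7) and (3.9) give $f=\eta(1-\mu\kappa/J)+\eta^2f_2$, with

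$$
f_2=-\frac{\mu\kappa}{J}\left\{\frac{2\mu-1}{\mu-1}\Big[\psi(j)-\psi(\mu)-\frac1{2\mu(\mu-1)}\Big]-\frac1\mu-\frac1{2J}\right\}-\frac{\mu^2}2\Big(1-\frac{\kappa^2}J\Big)\Big(R_s+\frac1J\Big).\tag{3.21}
$$

The terms proportional to $2j-1$ have cancelled, separately at orders $\kappa$ and $\kappa^2$. The expansion of $R_s$ has the required form [6].

In (3.15) the prefactor satisfies $(s+1)(s+2\mu-4)=J-(\mu-2)(\mu-3)$. At small $\tau$ the kernel in (3.16) is a series in $\alpha\beta/\xi=\tau/\bar\tau$ plus a logarithm. Its terms integrate to

$$
\int_\triangle d\alpha\,d\beta\,(\alpha\beta)^{\mu-2}\xi^{s-1}\Big(\frac{\alpha\beta}\xi\Big)^m=\Gamma^2(\mu-1+m)\,\frac{\Gamma(j-\mu+1-m)}{\Gamma(j+\mu-1+m)}\tag{3.22}
$$

and to the derivative of this expression at $m=0$. These also have the required form.

### 3.4 Three dimensions and higher-spin masses

For two-component spinors $\hat z\hat e=\pm\hat z$, so $\mathcal O_{s,0}$ and $\mathcal O_{s,1}$ are the same operator. By the classification of Section 2, the only diagrams that feel the odd traces are those of three-σ exchange. In them we may write the operator vertex as $\pm\hat z\hat e$. The trace is then even, and the calculation of Section 3.2 applies unchanged. The singlet currents of even spin thus receive both singlet terms:

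$$
\gamma_S(s)=\gamma_A(s,0)+\Delta\gamma(s)+\delta\gamma(s)+O(1/n^3).\tag{3.23}
$$

The first two terms are the result of [6]. With $S_1(x)=\psi(x+1)-\psi(1)$, the coefficient in (3.13) found there is, in $d=3$,

$$
\begin{aligned}
\Delta\gamma_s^{(2)}=\frac{3\eta_1^2}{4s^2-1}\Big\{&-\frac{3(144s^3+92s^2-28s-15)}{2(4s^2-1)^2}+\frac{11}2-8s-2(14s+3)\ln2-2(7s+3)S_1\big(s-\tfrac32\big)\\
&+2(8s+3)S_1(s-1)+3S_1\big(\tfrac{s-1}2\big)-3S_1\big(\tfrac{s-2}2\big)\Big\}.
\end{aligned}
$$

For the third term, Appendix B gives

$$
T_s=\frac{2\pi}s\,t_s,\qquad t_s=6S_1(2s)-11S_1(s)+4S_1(s/2).\tag{3.24}
$$

One has $t_0=0$ and

$$
t_{m+1}-t_{m-1}=\frac6{2m-1}+\frac6{2m+1}-\frac8m=-8\,w(m),
$$

with $w$ defined in (1.2). Substituting into (3.15), we obtain

$$
\boxed{\;\delta\gamma(s)=\frac{9\eta_1^2}{2n^2}\,w(s)\,t_s=-\frac{36\,\eta_1^2}{n^2}\,w(s)\sum_{m=1,3,\ldots,s-1}w(m),}\tag{3.25}
$$

which is (1.2). It is strictly negative for every even $s\ge4$.

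It vanishes at $s=2$, as it must, because the first two terms of (3.23) already cancel for the stress tensor. The zero comes from a cancellation between (3.19) and (3.20), so it checks their relative sign and weight.

**The two fixed points.** Let $N_+$ two-component fermions couple to $+\sigma$ and $N_-$ to $-\sigma$. Put $N=N_++N_-$ and $\theta=(N_+-N_-)/N$, and let $\varepsilon$ be the diagonal matrix of these signs. On the two singlet structures $t=\mathbb 1$ and $t=\varepsilon$, the anomalous dimension acts as

$$
t\;\mapsto\;\gamma_A\,t+\Delta\gamma\,\frac{\mathrm{tr}\,t}N\,\mathbb 1+\delta\gamma\,\frac{\mathrm{tr}(\varepsilon t)}N\,\varepsilon .
$$

Since $\Delta\gamma=O(1/n)$ and $\delta\gamma=O(1/n^2)$, the eigenvalues through order $1/n^2$ are

$$
\gamma_A+\Delta\gamma+\theta^2\,\delta\gamma,\qquad \gamma_A+(1-\theta^2)\,\delta\gamma .\tag{3.26}
$$

The three-dimensional formulas of [6] are therefore correct for $\theta=0$, the "chiral" fixed point of [10]. The $U(N)$ model has $\theta=1$. The spectra of the two theories already differ at order $1/n^2$, starting at spin four.

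**Masses.** By (1.3), the $AdS_4$ masses given in [6] change by

$$
(2s-1)\,\delta\gamma(s)=-\frac{36\,\eta_1^2}{n^2}\,\frac{s^2-1}{s(2s+1)}\sum_{m=1,3,\ldots,s-1}w(m).\tag{3.27}
$$

The graviton stays massless. Write the full mass as $\delta m_s^2=2\eta(s-2)[1+\eta\varkappa(s)+\ldots]$. At large spin, Ref. [6] found $\varkappa\simeq\frac32\ln s/s$. Eq. (3.25) behaves as $-\frac98\eta^2\ln s/s$, so in the $U(N)$ model

$$
\varkappa(s)\simeq\frac38\,\frac{\ln s}s .\tag{3.28}
$$

The leading deviation from a linear Regge trajectory is reduced by a factor of four.

**A check at large spin.** The following argument is heuristic and is not used in the derivation. It tests the overall sign and normalization of (3.25).

In the large-spin bootstrap [17], the term $-3\eta/(2s)$ in $\gamma_S$ comes from crossed-channel exchange of the non-singlet currents. A current of spin $\ell$ has twist $1+\eta+\hat\gamma_\ell$, where $\hat\gamma_\ell=-3\eta/(4\ell^2-1)$. It contributes in proportion to $\rho_\ell\,\hat\gamma_\ell^2\,s^{-1-\eta-\hat\gamma_\ell}$.

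The weight $\rho_\ell$ is the free collinear OPE coefficient times $\Gamma(2\ell+1)/\Gamma^2(\ell+\frac12)$. Up to normalization, $\rho_\ell=\ell^2$ for fermions and $\rho_\ell=1-\frac12\delta_{\ell0}$ for bosons. The coefficient of $\eta^2\ln s/s$ should thus be $\frac32(1+\langle\hat\gamma\rangle/\eta)$, where the average is taken with weight $\rho_\ell\hat\gamma_\ell^2$. The sums are elementary:

| model | $\sum_\ell\rho_\ell(4\ell^2-1)^{-2}$ | $\sum_\ell\rho_\ell(4\ell^2-1)^{-3}$ | $\langle\hat\gamma\rangle/\eta$ | coefficient |
|---|---|---|---|---|
| fermions | $\pi^2/64$ | $\pi^2/256$ | $-3/4$ | $3/8$ |
| bosons | $\pi^2/16$ | $-3\pi^2/64$ | $9/4$ | $39/8$ |

The first line agrees with (3.28). The second reproduces the coefficient found diagrammatically for the $O(N)$ model in [8]. At $\theta=0$ half of the exchanged currents have the opposite sign of $\hat\gamma_\ell$. The average then vanishes, and one recovers the value $3/2$ of [6].

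## 4 Summary

Eqs. (3.9), (3.14) and (3.15) give the dimensions of all currents (1.1) through order $1/n^2$ in $2<d<4$. Through (1.3) they also give the masses of the hook fields of the dual type-B theory. The only $1/n^2$ input, besides $\eta_2$, is the $k=0$ result of [6], which fixes $F_s$ and $\Delta\gamma$. The non-singlet dimensions depend on the hook only through the number $\kappa$. Singlets and non-singlets split at this order only for $k=0$ and $k=1$.

In three dimensions with two-component fermions these two towers coincide, and the singlet currents receive both splittings. The additional term (1.2) corrects the known dimensions and masses of the $U(N)$ model for all even $s\ge4$.

A two-loop calculation in $AdS_4$ should be compared with (3.23). The same expression is the parity-invariant limit that any $1/n^2$ result for the critical Chern–Simons fermion theory has to reproduce.

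## Appendix A: The integral $Y_{132}$

We introduce Schwinger parameters $a_1,b_1,b_3,a_3,c$ for the five denominators of (3.20), in the order written. Their weight is $a_3c^{\mu-2}/\Gamma(\mu-1)$. The quadratic form in $(y_1,y_3)$ is

$$
M=\begin{pmatrix}a_1+b_1+c&-c\\-c&a_3+b_3+c\end{pmatrix},\qquad U=\det M .
$$

The Gaussian is centered at $y_1=x_1-\alpha x$ and $y_3=x_3+\beta x$, where

$$
a_1\alpha-b_1\bar\alpha=a_3\beta-b_3\bar\beta=c\,\xi,\qquad \xi=1-\alpha-\beta=\frac{a_1a_3-b_1b_3}U .\tag{A.1}
$$

At the center the exponent is $-Px^2$, with $P=c\,\xi+b_1\bar\alpha+b_3\bar\beta$.

In terms of the fluctuations $y_i'$, the numerator of (3.20) is

$$
[x,y_3']\,\big(\bar\alpha\{x,y_3'\}-\beta\{x,y_1'\}+\{y_1',y_3'\}\big).
$$

The second factor has zero mean and is unchanged by shifts along $p$. The plane wave therefore does not affect the average. Since the covariance is $M^{-1}/2$, the average is

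$$
\frac W{2U}\big[\bar\alpha(a_1+b_1+c)-\beta c\big]=\frac{W\,a_1}{2U},
$$

where we used (A.1). Thus

$$
Y_{132}=\frac{\pi^\mu}8\,W\int_0^\infty da_1\,da_3\,db_1\,db_3\,dc\;\frac{a_1a_3\,c^{\mu-2}}{U^{\mu+1}}\,e^{-Px^2-i\xi px}.\tag{A.2}
$$

The exchange $a_i\leftrightarrow b_i$ preserves $U$ and $P$ and reverses the sign of $\xi$. For the part odd in $p$ we can therefore restrict to $\xi>0$ and replace $a_1a_3$ by $a_1a_3-b_1b_3=\xi U$.

In this region we trade $(a_1,a_3)$ for $(\alpha,\beta)\in\triangle$. By (A.1) the Jacobian is $U/(\alpha\beta)$. Next we put $I=c\,\xi$, $I_1=b_1\bar\alpha$ and $I_3=b_3\bar\beta$. Then

$$
P=I+I_1+I_3,\qquad U=\frac{Q}{\alpha\beta\,\xi},\qquad Q=(I+I_1)(I+I_3)-\tau I_1I_3 .
$$

Using $\xi/(\bar\alpha\bar\beta)=\bar\tau$, the integral in (A.2) becomes

$$
\int_\triangle d\alpha\,d\beta\,(\alpha\beta)^{\mu-2}e^{-i\xi px}\;\bar\tau\int_0^\infty dI\,dI_1\,dI_3\;I^{\mu-2}Q^{1-\mu}e^{-Px^2}.
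$$

The substitution $I_i=I\,r_i/\bar r_i$ gives

$$
P=I\,\frac{1-r_1r_3}{\bar r_1\bar r_3},\qquad Q=I^2\,\frac{1-\tau r_1r_3}{\bar r_1\bar r_3}.
$$

Integration over $I$ produces $\Gamma(3-\mu)(x^2)^{\mu-3}$, and the powers of $\bar r_1\bar r_3$ cancel. What is left depends only on $r=r_1r_3$:

$$
\bar\tau\int_0^1dr\,(-\ln r)\,(1-r)^{\mu-3}(1-\tau r)^{1-\mu}=H(\tau).
$$

The last equality follows from the substitution $\rho=(1-r)/(1-\tau r)$. All integrals converge for $1<\mu<3$. This establishes the statement made after (3.20).

## Appendix B: $T_s$ in three dimensions

For $\mu=3/2$ we put $\alpha=\bar\xi\sin^2\chi$ and $\beta=\bar\xi\cos^2\chi$. The measure $(\alpha\beta)^{-1/2}d\alpha\,d\beta$ becomes $2\,d\xi\,d\chi$, so

$$
T_s=\pi\int_0^1d\xi\,\xi^{s-1}\,\langle\ln\tau+2H\rangle,
$$

where $\langle\cdot\rangle$ is the average over $0<\chi<\pi/2$.

Let $X=\tau/\bar\tau=v^2\sin^22\chi$, with $v=\bar\xi/(2\sqrt\xi)$. Then

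$$
\ln\tau=-\ln\Big(1+\frac1X\Big),\qquad \ln\frac{1-\tau\rho}{1-\rho}=\ln\Big(1+\frac1{\bar\rho X}\Big)-\ln\Big(1+\frac1X\Big).
$$

The standard integral $\langle\ln(1+1/X)\rangle=2\,\mathrm{arsinh}(1/v)$ gives

$$
\langle\ln\tau\rangle=-2\ln\frac{1+\sqrt\xi}{1-\sqrt\xi},\qquad 
\langle H\rangle=2\int_0^1\frac{d\rho}{\rho^{3/2}}\Big[\mathrm{arsinh}\frac1{v\sqrt{\bar\rho}}-\mathrm{arsinh}\frac1v\Big].
$$

We integrate by parts with the primitive $2(1-\rho^{-1/2})$ and set $\rho=t^2$:

$$
\langle H\rangle=4\int_0^1\frac{dt}{(1+t)\sqrt{1+v^2(1-t^2)}}=4\ln\Big(1+\frac1{\sqrt{1+v^2}}\Big)=4\ln\frac{(1+\sqrt\xi)^2}{1+\xi}.
$$

Combining the two terms,

$$
T_s=2\pi\int_0^1d\xi\,\xi^{s-1}\Big[-6\ln(1-\sqrt\xi)+11\ln(1-\xi)-4\ln(1-\xi^2)\Big].
$$

Since $\int_0^1d\xi\,\xi^{s-1}\ln(1-\xi^m)=-S_1(s/m)/s$, this gives (3.24).

## Appendix C: Numerical values

The table lists the full $1/n^2$ coefficient of the singlet anomalous dimension in $d=3$, including $\eta_2$, in units of $\eta_1^2=64/(9\pi^4)$.

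| $s$ | $\theta=0$, Ref. [6] | three-σ exchange | $U(N)$ model |
|---|---|---|---|
| 2 | $0$ | $0$ | $0$ |
| 4 | $\frac{16600}{3087}\approx5.3774$ | $-\frac{8}{49}$ | $\frac{16096}{3087}\approx5.2141$ |
| 6 | $\frac{12495584}{1816815}\approx6.8777$ | $-\frac{288}{1573}$ | $\frac{12162944}{1816815}\approx6.6947$ |
| 8 | $\frac{145039504}{19144125}\approx7.5762$ | $-\frac{432}{2431}$ | $\frac{141637504}{19144125}\approx7.3985$ |
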